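\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CH}{C(H,\alpha)}
\newcommand{\KZ}{KK^{\mathbb{Z}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Ring and module structures on the K-theory of a Smale space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The K-theory of the mapping cylinder of the homoclinic algebra of a mixing Smale space is a ring, and the K-theories of the stable and unstable algebras are modules over it. Killough and Putnam computed these structures for shifts of finite type. We compute them for every mixing Smale space. The ring is the equivariant Kasparov ring $\KZ_*(S,S)$ of the stable algebra. The ring and both modules are stationary inductive limits, given explicitly in terms of two integer matrices.
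\end{abstract}

\section{Introduction and Summary of Results}

This section states the results. Fuller definitions are in section 2.

Let $(X,\varphi)$ be a mixing Smale space \cite{ruelle}. Its stable, unstable and homoclinic equivalence relations have $C^*$-algebras $S$, $U$ and $H$, each with an automorphism $\alpha$ induced by $\varphi$. Putnam \cite{putnam} proved that $\alpha$ is asymptotically abelian on $H$. He deduced that the K-theory of the mapping cylinder $\CH$ is a $\Z_2$-graded ring, with $K_*(S)$ as a right module and $K_*(U)$ as a left module.

For a shift of finite type, $K_0(S)$ is Krieger's dimension group \cite{krieger}. In this case Killough and Putnam \cite{KP} expressed the ring and the modules in terms of the adjacency matrix. They pointed out that the ring is hard to compute for other Smale spaces, even when the groups are known. Since then, the groups have been studied for Wieler solenoids \cite{DY}, substitution tilings \cite{GR} and expanding maps of flat manifolds \cite{flat}. For general Smale spaces, Kaminker, Putnam and Whittaker \cite{KPW} proved that $S\rtimes\Z$ and $U\rtimes\Z$ are Spanier--Whitehead dual, and Proietti and Yamashita \cite{PY} proved that $K_*(S)$ has finite rank. We know of no description of the product in this generality.

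Our aim is to extend the formulae of \cite{KP} to all mixing Smale spaces. The adjacency matrix is replaced by the following data. Declare each standard basis vector of $\Z^K$ to be even or odd, so that $M_K(\Z)$ is a $\Z_2$-graded ring. A \emph{matrix pair} consists of an odd matrix $\partial$ and an even matrix $A$ with
$$\partial^2=0,\qquad \partial A=A\partial .$$
Adjoin to $M_K(\Z)$ an odd symbol $\theta$, with $\theta^2=0$, which commutes with even matrices and anticommutes with odd ones. Then $(\partial+\theta A)^2=0$, so the graded commutator with $\partial+\theta A$ is a differential. Its homology is a graded ring,
$$\mathcal R(\partial,A)=H_*\big(M_K(\Z)[\theta],\ [\partial+\theta A,\,\cdot\,]\big).$$
Let $H^{row}$ and $H^{col}$ be the homology of $\partial$ acting on row and on column vectors. In a stationary inductive limit, $[x,N]$ denotes the element $x$ of the $N$th group.

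\begin{theo}\label{ring}
For every mixing Smale space there is a matrix pair $(\partial,A)$ such that $K_*(\CH)$ is the inductive limit of
$$\mathcal R(\partial,A)\xrightarrow{\ x\mapsto AxA\ }\mathcal R(\partial,A)\xrightarrow{\ x\mapsto AxA\ }\cdots ,$$
with product
$$[x,N]*[y,M]=[xy,N+M].$$
\end{theo}

\begin{theo}\label{modules}
For the same matrix pair,
$$K_*(S)\cong\varinjlim(H^{row},\,v\mapsto vA),\qquad K_*(U)\cong\varinjlim(H^{col},\,w\mapsto Aw).$$
The automorphism $\alpha_*$ is $A$ on the first group and $A^{-1}$ on the second, and
$$[v,N]*[Y+\theta Z,M]=[vY,N+2M],\qquad [Y+\theta Z,M]*[w,N]=[Yw,N+2M].$$
\end{theo}

In particular, $K_*(S)$ is a stationary limit of finitely generated groups. So it has finite rank, as shown in \cite{PY}, and its torsion subgroup is finite.

When $\partial=0$ we have
$$\mathcal R(0,A)=C(A)\oplus\theta\,\big(M_K(\Z)/B(A)\big),$$
where $C(A)$ is the centralizer of $A$ and $B(A)=\{AY-YA\}$. For a shift of finite type one may take $\partial=0$, all basis vectors even, and $A$ the adjacency matrix. This gives Theorems 1.1, 1.2, 1.3 and 1.5 of \cite{KP}.

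The formulae come from an intrinsic description of the ring. We write Kasparov products from left to right.

\begin{theo}\label{kasparov}
For every mixing Smale space, the asymptotic action of $\CH$ on $S$ defines an isomorphism of graded rings
$$\Phi:K_*(\CH)\longrightarrow \KZ_*(S,S),$$
under which the module structure of $K_*(S)$ is the Kasparov product. In the same way, $K_*(\CH)$ is isomorphic to the graded opposite of $\KZ_*(U,U)$.
\end{theo}

This rests on a duality theorem. By a \emph{$\Z$-algebra} we mean a separable nuclear $C^*$-algebra $B$ with an automorphism. Its mapping cylinder is written $C(B)$.

\begin{theo}\label{adjoint}
For every $\Z$-algebra $B$, and every $\Z$-algebra $D$ with trivial action, there is a natural isomorphism
$$\Phi_B:KK(D,C(B\otimes U))\longrightarrow \KZ(S\otimes D,B).$$
\end{theo}

This is an equivariant counterpart of the duality in \cite{KPW}. It uses the same two geometric facts: $H$ is Morita equivalent to $S\otimes U$, and $S$ and $U$ commute asymptotically and have compact products. Equivariance is essential here. For the full $2$-shift the crossed products have zero K-theory, while $K_0(\CH)=\Z[1/2]$. For equivariant KK-theory of Cuntz--Krieger algebras, see \cite{BM}.

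Killough and Putnam showed that the product of two odd classes vanishes for a shift of finite type, and expected this to fail in higher dimensions. It fails already in dimension one.

\begin{cor}\label{odd}
Suppose that $K_*(S)$ is torsion-free. Then one may take $\partial=0$. The product $K_1(\CH)\times K_1(\CH)\to K_0(\CH)$ is zero if and only if the actions of $\alpha_*$ on $K_0(S)\otimes\mathbb C$ and $K_1(S)\otimes\mathbb C$ have no common eigenvalue. There is a one-dimensional mixing Smale space for which this product is non-zero.
\end{cor}

With torsion, the dimension group and its automorphism no longer determine the ring.

\begin{prop}\label{klein}
There are two mixing Smale spaces with isomorphic pairs $(K_*(S),\alpha_*)$ and non-isomorphic rings $K_0(\CH)$.
\end{prop}

Our last result extends Theorem 1.11 of \cite{KP}. Let $\Lambda=\Z[t,t^{-1}]$, with $t$ acting as $\alpha_*$ on $K_*(S)$ and as $\alpha_*^{-1}$ on $K_*(U)$.

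\begin{cor}\label{dual}
Let $p$ be any non-zero element of $\Lambda$ annihilating $K_i(S)/\Tors$. (Such elements exist.) There is an exact sequence of $\Lambda$-modules
$$0\to\Hom(\Tors K_{i+1}(S),\mathbb Q/\Z)\to K_i(U)\to\Hom_{\Lambda}(K_i(S)/\Tors,\Lambda/(p))\to0 .$$
\end{cor}

We prove that the matrix pair exists, but we give no algorithm for finding it from a Markov partition. We do not discuss the order structure.

Section 2 contains the background and the geometric estimates. Theorems \ref{kasparov} and \ref{adjoint} are proved in section 3. Section 4 derives the matrix formulae and gives the examples, and section 5 proves Corollary \ref{dual}. Section 6 passes from mixing to irreducible and non-wandering Smale spaces.

\section{Smale spaces}

\subsection{Dynamics}

We refer to \cite{putnam,PS,KPW} for the standard facts in this section. The local stable and unstable sets are $V^s(x,\epsilon)$ and $V^u(x,\epsilon)$. They are contracted by $\varphi$ and $\varphi^{-1}$, respectively, by a factor $\lambda<1$. For nearby points $y$ and $z$, the bracket $[y,z]$ is the point where the local stable set of $y$ meets the local unstable set of $z$. We fix a small $\epsilon>0$ such that two orbits which stay within $4\epsilon$ of each other are equal.

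Fix a non-empty finite invariant set $P$. The unions $V^s(P)$ and $V^u(P)$ of the stable and unstable classes of its points carry the topologies generated by the local sets. Since $\varphi$ is mixing, every stable class meets every unstable class. The countable set $V^h(P)=V^s(P)\cap V^u(P)$ is dense in $X$, in $V^s(P)$ and in $V^u(P)$. A local stable set meets a local unstable set at most once, so
\begin{equation}\label{finite}
\text{compact subsets of a stable and an unstable class have finite intersection.}
\end{equation}

If $x\sim_s x'$ and $N$ is large, the \emph{stable holonomy} $y\mapsto\varphi^{-N}[\varphi^Ny,\varphi^Nx]$ maps a neighbourhood of $x'$ in its unstable class homeomorphically onto such a neighbourhood of $x$. Unstable holonomies are defined symmetrically. Graphs of holonomies give the \'etale topologies on stable equivalence $G^s$ on $V^u(P)$ and on unstable equivalence $G^u$ on $V^s(P)$. Graphs of maps which, in bracket coordinates, are the product of a stable and an unstable holonomy give the topology on homoclinic equivalence $G^h$.

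We shall use the linking groupoid of Putnam's equivalence between $G^h$ and $G^s\times G^u$. Let
$$W=X\sqcup\big(V^u(P)\times V^s(P)\big).$$
For $w=x\in X$ put $w^+=w^-=x$, and for $w=(y,z)$ put $w^+=y$ and $w^-=z$. In both cases a neighbourhood of $w$ is identified with $V^u(w^+,\epsilon)\times V^s(w^-,\epsilon)$. Set
$$G^l=\{(w_1,w_2)\mid w_1^+\sim_s w_2^+,\ w_1^-\sim_u w_2^-\}.$$
Just as for $G^h$, graphs of products of holonomies make $G^l$ an \'etale equivalence relation. Its restrictions to the two pieces of $W$ are $G^h$ and $G^s\times G^u$, and each piece meets every equivalence class.

\subsection{$C^*$-algebras}

Let $S$, $U$, $H$ and $L$ be the reduced $C^*$-algebras of $G^s$, $G^u$, $G^h$ and $G^l$. The groupoids are amenable \cite{PS}, so the algebras are nuclear and satisfy the UCT \cite{tu}. The first three act faithfully on $\cH=\ell^2(V^h(P))$, and $L$ acts faithfully on $\cH\oplus(\cH\otimes\cH)$. We have
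$$L=\begin{pmatrix}H&\cF\\ \cF^*&S\otimes U\end{pmatrix},$$
where both corners are full, so that $\cF$ generates $L$. The algebra $H$ multiplies $S$ and $U$. Every automorphism $\alpha$ is induced by the unitary $\delta_x\mapsto\delta_{\varphi(x)}$. We call a function on one of the groupoids \emph{basic} if it is continuous, with compact support in one of the graphs above. Basic functions span a dense subalgebra.

Let $\cH^+=\mathbb C\oplus\cH$, and let $\cK$ and $\cK^+$ be the compact operators on $\cH$ and $\cH^+$. For an operator $a$ on $\cH$, put
$$\pi(a)=a\oplus(1\otimes a),\qquad \pi'(a)=a\oplus(a\otimes1).$$
We identify $\cH\oplus(\cH\otimes\cH)$ with $\cH\otimes\cH^+$ when using $\pi$, and with $\cH^+\otimes\cH$ when using $\pi'$. Replacing $\varphi$ by $\varphi^{-1}$ exchanges $S$ with $U$ and $\pi$ with $\pi'$. The next two lemmas extend estimates of \cite{putnam,KPW} to the linking algebra.

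\begin{lemma}\label{products}
We have $SU\subset\cK$, and
$$\pi(S)L\subset S\otimes\cK^+,\qquad L\pi'(U)\subset\cK^+\otimes U,\qquad \pi(H)L\subset L .$$
\end{lemma}

\paragraph{Proof:}
Let $a\in S$ and $c\in U$ be basic. By (\ref{finite}), $ac$ has finitely many non-zero matrix entries. So $SU\subset\cK$.

Let $\xi\in\cF$ be basic, supported on the graph of $(y,z)\mapsto[h(y),k(z)]$, where $h$ and $k$ are holonomies. For $z\in V^h(P)$ put $\xi_z(x,y)=\xi(x,(y,z))$. The map $y\mapsto[h(y),k(z)]$ is a stable holonomy within $V^u(P)$, so $\xi_z\in S$. As operators from $\cH\otimes\cH$ to $\cH$,
$$\xi(1\otimes a)=\sum_z\xi_z\otimes\delta_z^*a,\qquad a\xi=\sum_z a\xi_z\otimes\delta_z^* .$$
In a non-zero term of the first sum, $z$ lies in fixed compact subsets of $V^s(P)$ and of $V^u(P)$. In a non-zero term of the second, the local unstable set of $k(z)$ meets the range of the support of $a$. Hence $k(z)$ lies in a fixed compact subset of $V^u(P)$, as well as in a fixed local stable set. By (\ref{finite}), both sums are finite. Together with $SH\subset S$ and $SU\subset\cK$, this gives $\pi(S)L\subset S\otimes\cK^+$. The next inclusion follows by symmetry. The last holds because $1\otimes H$ multiplies $S\otimes U$ and $\cF^*=(S\otimes U)\cF^*$.
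\qed

\begin{lemma}\label{commute}
Let $\ell\in L$, $a\in S\cup H$ and $c\in U$. As $n\to+\infty$,
$$\|[\pi(\alpha^n(a)),\ell]\|\to0,\qquad \|[\pi'(\alpha^{-n}(c)),\ell]\|\to0 .$$
\end{lemma}

\paragraph{Proof:}
By symmetry it suffices to prove the first statement. We may assume that $a$ is basic, supported on the graph of $\gamma$, and that for some $N$ we have $\varphi^N\gamma(w)\in V^s(\varphi^Nw,\epsilon)$ throughout the domain of $\gamma$. Write $a_n=\alpha^n(a)$, extended by zero to a function on $X\times X$. For $n\ge N$,
\begin{equation}\label{short}
a_n(x,x')\ne0\quad\Longrightarrow\quad x\in V^s(x',\epsilon\lambda^{n-N}).
\end{equation}

We claim that
\begin{equation}\label{slow}
|a_n(x,x')-a_n(z,z')|\to0
\end{equation}
uniformly over all quadruples with
$$x\in V^s(x',\epsilon),\quad z\in V^s(z',\epsilon),\quad x\in V^u(z,\epsilon),\quad x'\in V^u(z',\epsilon).$$
The conditions are symmetric in the two pairs, so assume $a_n(z,z')\neq0$. Let $p,p',q,q'$ be the images of $z,z',x,x'$ under $\varphi^{-n}$. Then $p=\gamma(p')$, with $p'$ in a fixed compact subset of the domain of $\gamma$, and $q'\in V^u(p',\epsilon\lambda^n)$. For large $n$, therefore, $\gamma(q')$ is defined, and both $q$ and $\gamma(q')$ lie in $V^u(p,\epsilon_n)$, where $\epsilon_n\to0$ uniformly.

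We check that $\varphi^jq$ and $\varphi^j\gamma(q')$ are within $4\epsilon$ for all $j$. For $j\le N$ and large $n$, this follows from the last remark. For $N\le j\le n$, consecutive points of the chain $q,p,p',q',\gamma(q')$ have $\varphi^j$-images within $\epsilon$. For $j\ge n$, the same holds for the chain $q,q',\gamma(q')$. Hence $q=\gamma(q')$. Now (\ref{slow}) follows from uniform continuity of $w\mapsto a(\gamma(w),w)$.

The elements $\ell$ satisfying the first statement for all $a$ form an $\alpha$-invariant $C^*$-subalgebra of $L$. So it suffices to treat a basic $\xi\in\cF$. After applying a large power of $\alpha^{-1}$, we may assume that $x\in V^u(z,\epsilon/2)$ whenever $(x,(y,z))$ is in the support of $\xi$. After using a partition of unity, we may assume that
$$\xi(\delta_y\otimes\delta_z)=\psi(y,z)\,\delta_{[h(y),z]},\qquad \psi\in C_c(O^u\times O^s).$$
Here $h$ is a stable holonomy on $O^u$, the set $O^s$ is open in a local stable set, and all the points $z$ and $[h(y),z]$ lie in a set of diameter less than $\epsilon$.

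By (\ref{short}) and compactness of the support of $\psi$, for large $n$ the only possible non-zero entries of $a_n\xi-\xi(1\otimes a_n)$ are in positions $([h(y),z],(y,z'))$, with $y\in O^u$ and $z,z'\in O^s$. Such an entry equals
$$a_n([h(y),z],[h(y),z'])\,\psi(y,z')-\psi(y,z)\,a_n(z,z').$$
This tends to zero uniformly, by (\ref{short}), (\ref{slow}) and uniform continuity of $\psi$. The operator has at most two non-zero entries in each row and column, so its norm tends to zero.
\qed

\subsection{K-theory}\label{Ktheory}

For a $\Z$-algebra $(B,\alpha)$, let
$$C(B)=\{f\in C(\R,B)\mid f(s+1)=\alpha(f(s))\},$$
with the trivial action of $\Z$. Thus $C(H)=\CH$. The ring and module structures of \cite{putnam,KP} are induced by the following asymptotic morphisms, as $t\to+\infty$:
$$g\otimes f\mapsto g(\cdot+t)f(\cdot-t),\qquad a\otimes f\mapsto af(-t),\qquad g\otimes c\mapsto g(t)c .$$
Here $f,g\in C(H)$, $a\in S$ and $c\in U$.

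We use equivariant KK-theory and E-theory \cite{kasparov,GHT}, and record four standard facts. Let $T$ denote $C_0(\R)$ with the translation action $\phi\mapsto\phi(\cdot-1)$.

\begin{enumerate}
\item The algebra $T$ is $\KZ$-equivalent to $C_0(\R)$ with the trivial action. Hence $x\mapsto x\otimes1_T$ is bijective.
\item For $\Z$-algebras, $\KZ=E^\Z$. Indeed, both theories take the value $KK(B,B')$ on the pair $(B\otimes C_0(\Z),B')$. One then applies the five lemma to the equivariantly semisplit extension
\begin{equation}\label{PV}
0\to B\otimes C_0(\R\setminus\Z)\to B\otimes T\to B\otimes C_0(\Z)\to0 .
\end{equation}
So equivariant asymptotic morphisms have classes in $\KZ$.
\item Every morphism of $\KZ$ is a product of classes of equivariant $*$-homomorphisms and inverses of such classes. (An asymptotic morphism from $B$ to $B'$ gives an extension of $B$ by $C_0([1,\infty),B')$. Its class is the inverse of the quotient map followed by evaluation at $1$.) Hence naturality need only be checked on $*$-homomorphisms. The same holds for $KK$.
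\item The functor $B\mapsto C(B)$ is exact and preserves homotopies and Morita equivalences. It induces a functor from $\KZ$ to $KK$, under which asymptotic morphisms act pointwise.
\end{enumerate}

Inclusions of full invariant corners are $\KZ$-equivalences. We use them to identify $\cK$ and $\cK^+$ with $\mathbb C$. The inclusions $H\to L\leftarrow S\otimes U$ give an equivalence $m\in\KZ(H,S\otimes U)$. We write Kasparov products as $x\cdot y$, and we reorder tensor factors without comment.

\section{The product on $K_*(\CH)$}

\subsection{Pairings}

Suppose that $\Z$-algebras $B_1$ and $B_2$ map equivariantly into a $C^*$-algebra with an automorphism, which contains the $\Z$-algebra $B$. Suppose that
$$b_1b_2\in B,\qquad \lim_{n\to+\infty}\|[\alpha^n(b_1),b_2]\|=0\qquad(b_i\in B_i).$$
We then call $\omega(b_1,b_2)=b_1b_2$ a \emph{pairing} $B_1\times B_2\to B$. The formula
$$\tilde\omega_t(b\otimes f\otimes\phi)(s)=\phi(s)\,\omega(b,f(s-t))$$
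defines an asymptotic morphism from $B_1\otimes C(B_2)\otimes T$ to $B\otimes T$. Indeed, $f(s-t)$ is the image under a large power of $\alpha^{-1}$ of an element of the compact set $f([0,1])$. It is equivariant because $f(s-t)=\alpha(f(s-1-t))$. Let
$$\langle\omega\rangle\in\KZ(B_1\otimes C(B_2),B)$$
be the class with $\langle\omega\rangle\otimes1_T=[\tilde\omega]$. From the formula, this class is natural for equivariant $*$-homomorphisms which intertwine two pairings. It is also compatible with tensoring $B_1$ and $B$ by a $\Z$-algebra, and with tensoring $B_2$ and $B$ by an algebra with trivial action.

\begin{lemma}\label{pairing}
\begin{enumerate}
\item The image of $\langle\omega\rangle$ in $KK$ is the class of $b\otimes f\mapsto\omega(b,f(-t))$.
\item The element $C\langle\omega\rangle\in KK(C(B_1)\otimes C(B_2),C(B))$ is the class of
$$g\otimes f\mapsto\omega(g(\cdot+t),f(\cdot-t)).$$
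\end{enumerate}
\end{lemma}

\paragraph{Proof:}
For the first part, use the homotopy $\phi(s)\,\omega(b,f(rs-t))$, $0\le r\le1$.

For the second, there is a natural isomorphism $C(B)\otimes C_0(\R)\cong C(B\otimes T)$, taking $g\otimes\phi$ to the function $r\mapsto g(\cdot)\phi(\cdot-r)$. Under it, $C(x\otimes1_T)$ corresponds to $C(x)\otimes1$. Applying $\tilde\omega_t$ for each $r$ replaces $g\otimes f$ by $\omega(g(\cdot),f(\cdot-t))$ and leaves $\phi$ unchanged. So this asymptotic morphism represents $C\langle\omega\rangle$. Finally, use the homotopy $\omega(g(\cdot+rt),f(\cdot-t))$, $0\le r\le1$.
\qed

\medskip
By Lemmas \ref{products} and \ref{commute}, multiplication of operators on $\cH$ gives pairings
\begin{align*}
\rho&:S\times H\to S, & \mu_B&:S\times(B\otimes U)\to B\otimes\cK,\\
\kappa&:H\times H\to H, & \nu_B&:H\times(B\otimes U)\to B\otimes U .
\end{align*}
By Lemma \ref{pairing}, $C\langle\kappa\rangle$ induces the product on $K_*(\CH)$, and $\langle\rho\rangle$ induces the module structure on $K_*(S)$.

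\begin{lemma}\label{three}
We have
\begin{align}
(1_S\otimes C(m))\cdot\langle\mu_S\rangle&=\langle\rho\rangle,\label{i1}\\
(m\otimes1)\cdot(\langle\mu_B\rangle\otimes1_U)&=\langle\nu_B\rangle,\label{i2}\\
(1_H\otimes C(m))\cdot\langle\nu_S\rangle&=\langle\kappa\rangle\cdot m.\label{i3}
\end{align}
\end{lemma}

\paragraph{Proof:}
Lemmas \ref{products} and \ref{commute} give three further pairings:
\begin{align*}
S\times L&\to S\otimes\cK^+, & (a,\ell)&\mapsto\pi(a)\ell,\\
L\times(B\otimes U)&\to B\otimes\cK^+\otimes U, & (\ell,b\otimes c)&\mapsto b\otimes\ell\pi'(c),\\
H\times L&\to L, & (h,\ell)&\mapsto\pi(h)\ell .
\end{align*}
Their restrictions to the corner $H$ of $L$ are $\rho$, $\nu_B$ and $\kappa$, each followed by a corner inclusion. Their restrictions to the corner $S\otimes U$ are, in the same way, $\mu_S$, $\mu_B\otimes1_U$ and $\nu_S$. The identities follow by naturality.
\qed

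\subsection{The equivariant Kasparov ring}

Let $D$ and $D'$ have trivial actions. For $f\in KK(D,C(B\otimes U))$ and $g\in KK(D',C(H))$, define
$$\Phi_B(f)=(1_S\otimes f)\cdot\langle\mu_B\rangle,\qquad \Phi(g)=(1_S\otimes g)\cdot\langle\rho\rangle,\qquad g*f=(g\otimes f)\cdot C\langle\nu_B\rangle .$$
Put $\hat g=g\cdot C(m)$. By (\ref{i1}), $\Phi(g)=\Phi_S(\hat g)$. If $\mathbf 1\in K_0(C(H))$ is the class of the unit, then $\Phi(\mathbf 1)=1_S$. Also $\mathbf 1*f=f$, since the translations of a mapping cylinder are homotopic to the identity.

\paragraph{Proof of Theorem \ref{adjoint}:}
The map $\Phi_B$ is natural in $B$ for equivariant $*$-homomorphisms, and hence for all morphisms of $\KZ$. For $x\in\KZ(S\otimes D,B)$, put
$$\Psi_g(x)=(\hat g\otimes1_D)\cdot C(x\otimes1_U)\in KK(D'\otimes D,C(B\otimes U)).$$
Naturality with respect to $x$ gives
\begin{equation}\label{t1}
\Phi_B(\Psi_g(x))=\Phi_{S\otimes D}(\hat g\otimes1_D)\cdot x=(\Phi(g)\otimes1_D)\cdot x .
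\end{equation}
On the other hand, (\ref{i2}) gives
$$(m\otimes1_D)\cdot(\Phi_B(f)\otimes1_U)=(1_H\otimes f)\cdot\langle\nu_B\rangle .$$
Applying $C$ and multiplying on the left by $g\otimes1_D$, we obtain
\begin{equation}\label{t2}
\Psi_g(\Phi_B(f))=g*f .
\end{equation}
With $g=\mathbf 1$, equations (\ref{t1}) and (\ref{t2}) say that $\Psi_{\mathbf 1}$ is inverse to $\Phi_B$.
\qed

\paragraph{Proof of Theorem \ref{kasparov}:}
Let $D$ and $D'$ be $\mathbb C$ or $C_0(\R)$. Since $C(m)$ is invertible and $\Phi(g)=\Phi_S(\hat g)$, the map $\Phi$ is bijective. Equations (\ref{t1}) and (\ref{t2}) together give
\begin{equation}\label{mult}
\Phi_B(g*f)=(\Phi(g)\otimes1_D)\cdot\Phi_B(f).
\end{equation}
Take $B=S$ and $f=\hat g_1$. By (\ref{i3}), $g*\hat g_1=(g*g_1)\cdot C(m)$, where $g*g_1$ is the product in $K_*(\CH)$. So (\ref{mult}) says that $\Phi$ is multiplicative. The statement about $K_*(S)$ follows from Lemma \ref{pairing}(1).

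For $U$, apply this to $\varphi^{-1}$. Reflection of $\R$ identifies the two mapping cylinders and reverses the order of the product.
\qed

\begin{cor}\label{unstable}
There is an isomorphism of left $K_*(\CH)$-modules
$$K_*(C_0(\R)\otimes U)\cong\KZ_*(S,C_0(\Z)).$$
It carries $\alpha_*^{-1}$ to the map induced by the shift on $C_0(\Z)$.
\end{cor}

\paragraph{Proof:}
Take $B=C_0(\Z)$. Evaluation at $0\in\Z$ identifies $C(B\otimes U)$ with $C_0(\R,U)$. The asymptotic morphism $g\otimes f\mapsto g(\cdot+t)f(\cdot-t)$ is homotopic to $g(\cdot+t)f(\cdot)$, and then to $g(t)f(\cdot)$. This last is the suspension of the action on $U$. Now use Theorem \ref{adjoint} and (\ref{mult}). The final statement holds because the tensor product of the shift with $\alpha$ acts on $C(B\otimes U)$ as a translation.
\qed

\section{Matrices}

\subsection{Finiteness}

\begin{prop}\label{stationary}
There is a finitely generated graded subgroup $G$ of $K_*(S)$ with $\alpha_*G\subset G$ and $\bigcup_{n\ge0}\alpha_*^{-n}G=K_*(S)$.
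\end{prop}

\paragraph{Proof:}
For a $C^*$-algebra $B$, put
$$Q(B)=\ell^\infty(\mathbb N,B)/c_0(\mathbb N,B),\qquad \Pi(B)=\prod_{n}K_*(B)\Big/\bigoplus_{n}K_*(B).$$
The map $K_*(c_0(\mathbb N,B))\to K_*(\ell^\infty(\mathbb N,B))$ is injective, so there is a natural map $K_*(Q(B))\to\Pi(B)$. By Lemmas \ref{products} and \ref{commute}, the formula
$$a\otimes b\otimes c\mapsto(b\otimes\alpha^n(a)c)_n$$
defines a $*$-homomorphism $S\otimes B\otimes U\to Q(B\otimes\cK)$. For fixed $x\in K_*(S)$ we obtain a map
$$\eta_B:K_0(B\otimes U)\to\Pi(B).$$
It is natural in the separable nuclear algebra $B$ for $*$-homomorphisms, and hence for KK-classes.

For $B=S$, the $*$-homomorphism extends to $S\otimes L\to Q(S\otimes\cK^+)$, by the formula $a\otimes\ell\mapsto(\pi(\alpha^n(a))\ell)_n$. This sends $a\otimes1_H$ to $(\alpha^n(a))_n$. Hence the class $\delta=[1_H]\cdot m\in K_0(S\otimes U)$ satisfies
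$$\eta_S(\delta)=(\alpha_*^nx)_n .$$

By the UCT, $S$ is KK-equivalent to a commutative algebra. That algebra is an inductive limit of commutative algebras with finitely generated K-theory. By continuity of K-theory, there are such an algebra $B$ and a class $j\in KK(B,S)$, both independent of $x$, for which $\delta$ is in the image of $j\otimes1_U$. Naturality of $\eta$ shows that, for all large $n$, $\alpha_*^nx$ lies in the finitely generated group $G'=j_*K_*(B)$.

Applying this to generators of $G'$, we see that $\alpha_*^nG'\subset G'$ for all large $n$. So $G=\sum_{n\geq0}\alpha_*^nG'$ is finitely generated, and it has the required properties.
\qed

\medskip
We now pass to module spectra, following the conventions of \cite{HA}. There is an exact K-theory functor $\bK$ from $C^*$-algebras to $KU$-modules such that
$$KK_*(B,B')\cong\pi_*\map_{KU}(\bK B,\bK B')$$
whenever $B$ satisfies the UCT \cite[Corollary 9.16]{bunke}. Here $\pi_*KU=\Z[u^{\pm1}]$, and $\Z_2$-graded groups are obtained by setting $u=1$.

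A $KU[t]$-module is a $KU$-module with an endomorphism $t$. The mapping spectrum between two such modules is
\begin{equation}\label{fibre}
\mathrm{fibre}\big(\map(F,F')\xrightarrow{\ y\mapsto yt-ty\ }\map(F,F')\big).
\end{equation}
For a $\Z$-algebra $B$, the automorphism makes $\bK B$ a $KU[t]$-module on which $t$ is invertible. By the universal property of $\KZ$ \cite{thomsen}, we obtain maps
\begin{equation}\label{spectra}
\KZ_*(S,B)\longrightarrow\pi_*\map_{KU[t]}(\bK S,\bK B)
\end{equation}
compatible with products. They are bijective. Indeed, if $S$ is replaced by $S\otimes C_0(\Z)$, then both sides are $KK_*(S,B)$, and the five lemma applies to (\ref{PV}).

Call a $KU$-module \emph{finite} if its $\pi_0$ and $\pi_1$ are finitely generated. It is then a finite sum of shifts of modules $KU$ and $KU/n$.

\begin{lemma}\label{model}
There is a finite $KU$-module $F$, with an endomorphism $a$ as the action of $t$, such that $\bK S\simeq F[t^{-1}]$ as $KU[t]$-modules.
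\end{lemma}

\paragraph{Proof:}
Take $G$ as in Proposition \ref{stationary}, so that $K_*(S)=\varinjlim(G,\alpha_*)$. Choose $F$ with $\pi_*F=G$. By the universal coefficient theorem, there are maps $j:F\to\bK S$ and $a:F\to F$ inducing the inclusion and $\alpha_*|_G$. Then $j\circ a-\alpha\circ j$ lies in the subgroup $\Ext(G,K_{*+1}(S))$ of homotopy classes.

Since $G$ is finitely generated, this subgroup is a stationary limit of the finite group $\Ext(G,G_{*+1})$. A finite group maps onto its stationary limit. So $j\circ a-\alpha\circ j=j\circ e$ for some $e\in\Ext(G,G_{*+1})$. After replacing $a$ by $a-e$, the map $j$ lifts to a map of $KU[t]$-modules, by (\ref{fibre}). The induced map $F[t^{-1}]\to\bK S$ is bijective on homotopy groups.
\qed

\subsection{From spectra to complexes}

We want to replace $KU$ by the graded ring $\Z[u^{\pm1}]$. The homotopy categories of their modules are equivalent. Patchkoria \cite{patchkoria} showed that, after localizing at an odd prime, they are equivalent as triangulated categories. We need an integral comparison which also sees homotopies between maps, because of (\ref{fibre}).

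We use the following result \cite[section 3]{ABM}, which rests on Lurie's even cell structure for $\Sp[z]=\Sigma^\infty_+\mathbb N$: \emph{if an $E_2$-ring has homotopy only in even degrees, then every element of its $\pi_0$ is the image of $z$ under an $E_2$-map from $\Sp[z]$.} The idea of using such maps to put ring structures on quotients appears in \cite{HW}. Below, $ku$ is connective K-theory, and a ring spectrum is an $E_1$-ring.

\begin{lemma}\label{lift}
Let $G=\bigoplus_{i}\Z/n_i$ be a finitely generated abelian group, where $n_1\mid n_2\mid\cdots$ and the last $n_i$ may be zero. Put $M_G=\bigoplus_i ku/n_i$, where $ku/0$ means $ku$, and put $\cE=\End_{ku}(M_G)$. There is a map of ring spectra $\mathcal B\to\cE$ which is bijective on $\pi_0$, with $\pi_1\mathcal B=0$.
\end{lemma}

\paragraph{Proof:}
Let $\Gamma$ be the free commutative monoid with one generator $z_i$ for each $n_i\ne0$. Define pointed $\Gamma$-sets by
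$$Q_i=\Gamma_+/z_1\cdots z_i\Gamma_+\quad(n_i\neq0),\qquad Q_i=\Gamma_+\quad(n_i=0).$$
The pointed $\Gamma$-set $\Hom_\Gamma(Q_i,Q_j)$ is a single point if $n_i\ne0=n_j$. Otherwise it is isomorphic to $Q_{\min(i,j)}$. It is generated by $1\mapsto z_{i+1}\cdots z_j$ if $i<j$ and $n_j\neq0$, and by $1\mapsto1$ in the remaining cases. Composition makes
$$\bigoplus_{i,j}\Sigma^\infty\Hom_\Gamma(Q_i,Q_j)$$
an algebra in $\Sp[\Gamma]$-modules, acting on $\bigoplus_i\Sigma^\infty Q_i$.

By the quoted result and the commutativity of $ku$, there is an $E_2$-map $\Sp[\Gamma]\to ku$ with $z_i\mapsto n_i/n_{i-1}$, where $n_0=1$. Base change along an $E_2$-map is monoidal \cite[section 7.1.2]{HA}, and it takes $\Sigma^\infty Q_i$ to $ku/n_i$. We obtain a $ku$-algebra $\mathcal B$ acting on $M_G$.

The $(i,j)$ summand of $\mathcal B$ is zero if $n_i\ne0=n_j$, and is $ku/n_{\min(i,j)}$ otherwise. So $\pi_1\mathcal B=0$. On $\pi_0$, the generator of this summand maps to the standard generator of $\Hom(\Z/n_i,\Z/n_j)$, which is cyclic of the same order. Since $\pi_0\cE=\End(G)$, the lemma follows.
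\qed

\begin{prop}\label{compare}
Let $F$ be a finite $KU$-module with an endomorphism $t$. There are a $\Z[u^{\pm1}]$-module $F'$ with an endomorphism $t$, and an isomorphism of graded rings
$$\pi_*\End_{KU[t]}(F)\cong\pi_*\End_{\Z[u^{\pm1}][t]}(F')$$
preserving $u$ and $t$. There are also isomorphisms of modules over these rings
$$\pi_*F\cong\pi_*F',\qquad \pi_*\map(F,KU)\cong\pi_*\map(F',\Z[u^{\pm1}]).$$
\end{prop}

\paragraph{Proof:}
Apply Lemma \ref{lift} to $G=\Z\oplus\pi_0F\oplus\pi_1F$. Let $R$ denote either $KU$ or $\Z[u^{\pm1}]$. Both are commutative $ku$-algebras, the second by way of $ku\to H\Z$. Put
$$M_R=M_G\otimes_{ku}R,\qquad \cE_R=\End_R(M_R)=\cE\otimes_{ku}R .$$
We have $\pi_j\cE=0$ for $j<-1$. The map $\pi_j\cE\to\pi_j\cE_R$ is bijective for $j=0$ and $j=-1$, where both groups are $\End(G)$ and $\Ext(G,G)$, respectively. We shall construct a single ring spectrum which maps to both choices of $\cE_R$.

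We use ring spectra with an additional grading by weight. Let $\tau$ have degree $0$ and weight $-1$. Form the pullback
$$\cV=\mathcal B\times_{\cE}\cE[\tau]$$
along the map $\tau\mapsto0$. Its weight components are $\cV_0=\mathcal B$, $\cV_j=\cE$ for $j<0$, and $\cV_j=0$ for $j>0$. Setting $\tau=1$ gives a ring map from $\bigoplus_j\cV_j$ to $\cE$.

Let $\Sp[v]$ be the free ring spectrum on a class of degree $2$ and weight $2$, and put $\cW=\cV\otimes\Sp[v^{\pm1}]$. Setting $\tau=1$ and $v=u$ gives a ring map $\bigoplus_k\cW_k\to\cE_R$. We have
$$\pi_{k+i}\cW_k=\bigoplus_{j\equiv k\ (2)}\pi_{j+i}\cV_j .$$
Since $\pi_1\mathcal B=0$, for $i=0,1$ only one summand can be non-zero:
$$\begin{array}{c|cc}
 & k\text{ even} & k\text{ odd}\\ \hline
i=0 & \pi_0\cV_0=\pi_0\cE & \pi_{-1}\cV_{-1}=\pi_{-1}\cE\\
i=1 & \pi_{-1}\cV_{-2}=\pi_{-1}\cE & \pi_0\cV_{-1}=\pi_0\cE
\end{array}$$
Therefore, for both choices of $R$,
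\begin{equation}\label{window}
\pi_{k+i}\cW_k\longrightarrow\pi_{k+i}\cE_R\quad\text{is bijective for all $k$ and for } i=0,1 .
\end{equation}

On weight-graded right $\cW$-modules, let $s$ be suspension combined with the shift of weight for which $\pi_i\map(s^k\cW,\cW)=\pi_{k+i}\cW_k$. Let $\Theta_R$ be the functor which forgets the weight and applies $-\otimes_{\cW}M_R$. It is exact and carries $s$ to suspension.

Multiplication by $v$ gives a natural equivalence $s^2\to\mathrm{id}$, which $\Theta_R$ carries to multiplication by $u$. To see this, note that the spectrum of bimodule maps from $\Sp[v^{\pm1}]$ to a bimodule $N$ is the fibre of
$$N\to\Sigma^{-2}N,\qquad x\mapsto vx-xv .$$
So $v$ lifts to a bimodule map. Its image for $N=R$ and multiplication by $u$ are both lifts of $u\in\pi_2R$. They agree because $\pi_5R=0$.

Let $e$, $e_0$, $e_1$ be the projections onto the three summands of $G$, regarded as elements of $\pi_0\cW_0=\End(G)$. Put
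$$I=e\cW,\qquad J=e_0\cW\oplus s(e_1\cW).$$
Then $\Theta_RI\simeq R$. Also $\Theta_{KU}J\simeq F$, since a $KU$-module is determined by its homotopy groups. By (\ref{window}), $\Theta_R$ is bijective on $\pi_0$ and $\pi_1$ of $\map(s^kJ_1,J_2)$, for all $k$ and all $J_1,J_2\in\{I,J\}$.

In particular, $t$ lifts to an endomorphism $t_J$ of $J$. Let $F'$, with its endomorphism, be the image of $(J,t_J)$ under $\Theta_{\Z[u^{\pm1}]}$. Mapping spectra of objects with an endomorphism are given by (\ref{fibre}). By the five lemma, each functor $\Theta_R$ therefore maps the ring
$$\bigoplus_k\pi_0\map\big(s^k(J,t_J),(J,t_J)\big)$$
isomorphically onto $\pi_*\End_{R[t]}(\Theta_RJ)$. It takes $v$ to $u$ and $t_J$ to $t$. The groups $\pi_0\map(s^kI,J)$ and $\pi_0\map(s^kJ,I)$ give the isomorphisms of modules.
\qed

\subsection{The formulae}

\paragraph{Proof of Theorems \ref{ring} and \ref{modules}:}
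Take $F$ as in Lemma \ref{model} and $F'$ as in Proposition \ref{compare}. Modules over $\Z[u^{\pm1}]$ are the same as $\Z_2$-graded complexes of abelian groups, up to quasi-isomorphism \cite{shipley}, and such a complex is determined by its homology. So we may represent $F'$ by a complex $V=(\Z^K,\partial)$ of row vectors, and $t$ by a chain map $A$. Then
$$H^{row}\cong\pi_*F,\qquad H^{col}\cong\pi_*\map(F,KU).$$

Let $\tilde V$ be the complex of row vectors with entries in $\Z[t][\theta]$, whose differential is right multiplication by $\partial+\theta(A-t)$. Up to a shift of grading, this is the mapping cone of $A-t$ on $V[t]$. It is thus a free resolution of $V$ over $\Z[t]$. The augmentation takes the coefficient of $\theta$ and puts $t=A$.

The element $\theta t$ is central in the graded sense. So right multiplication gives a map of differential graded rings
$$\big(M_K(\Z)[\theta],[\partial+\theta A,\cdot\,]\big)\longrightarrow\End_{\Z[t]}(\tilde V).$$
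Its composite with the quasi-isomorphism $\End_{\Z[t]}(\tilde V)\to\Hom_{\Z[t]}(\tilde V,V)$ is bijective. Moreover, $A$ and $t$ have the same image in the last complex. Together with Proposition \ref{compare}, this gives
$$\pi_*\End_{KU[t]}(F)\cong\mathcal R(\partial,A).$$
Here $t$ corresponds to $A$, which is therefore central, and $Y+\theta Z$ acts on $H^{row}$ and $H^{col}$ through $Y$.

The $KU[t]$-module $F$ is compact, being the cofibre of $t-a$ on $F[t]$. By Theorem \ref{kasparov}, (\ref{spectra}) and Lemma \ref{model},
$$K_*(\CH)\cong\pi_*\End_{KU[t]}(F[t^{-1}])\cong\mathcal R(\partial,A)[A^{-1}],$$
and $K_*(S)\cong H^{row}[A^{-1}]$ as a right module. Writing $[x,N]=xA^{-2N}$ and $[v,N]=vA^{-N}$ gives Theorem \ref{ring} and the statements about $S$.

By Corollary \ref{unstable} and (\ref{spectra}),
$$K_{*+1}(U)\cong\pi_*\map_{KU[t]}(F,KU[t^{\pm1}]).$$
The map $t-A$ is injective on $H^{col}[t^{\pm1}]$, with cokernel $H^{col}[A^{-1}]$. So (\ref{fibre}) identifies $K_*(U)$ with $H^{col}[A^{-1}]$, and $\alpha_*^{-1}$ with $A$. This identification is natural in $F$, so $Y+\theta Z$ acts through $Y$, up to a possible sign $(-1)^{|Y|}$ from the shifts of degree. Such a sign is removed by changing the sign of the identification on $K_1(U)$.
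\qed

\medskip
The proof allows any $(F,a)$ with the property in Lemma \ref{model}, and any complex $(\Z^K,\partial)$ with homology $\pi_*F$. The matrix $A$ then acts on $H^{row}$ and $H^{col}$ as $a$ acts on $\pi_*F$ and $\pi_*\map(F,KU)$.

We turn to examples. Let $g$ be an expanding self-covering of a closed flat manifold $Y$. The inverse limit of $(Y,g)$ is a mixing Smale space. Its stable algebra contains a subalgebra $S_0$, Morita equivalent to $C(Y)$, such that $\alpha(S_0)\subset S_0$ and $\bigcup_n\alpha^{-n}(S_0)$ is dense. The restriction of $\alpha$ to $S_0$ corresponds to the transfer $g_!$ (see \cite{DY,flat}). So we may take $F=\bK(C(Y))$ and $a=g_!$.

\paragraph{Proof of Corollary \ref{odd}:}
The group $G$ of Proposition \ref{stationary} is now free. So we may take $\partial=0$ and $A=A_0\oplus A_1$ non-singular, where $A_i$ represents $\alpha_*$ on $K_i(S)\otimes\mathbb Q$. An odd element of $\mathcal R(0,A)$ has the form $Y+\theta Z$, where $Y\in C(A)$ is odd. If $A_0$ and $A_1$ have no common eigenvalue, then $Y=0$, and all products of odd elements vanish.

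Otherwise, the $\mathbb Q[t]$-modules defined by $A_0$ and $A_1$ have summands $\mathbb Q[t]/(q^r)$ and $\mathbb Q[t]/(q^{r'})$, for a common irreducible polynomial $q$. The larger summand maps onto the smaller, which embeds in the larger. After clearing denominators, we get odd $Y,Y'\in C(A)$ with $YY'\neq0$. Since $A$ is non-singular, $[Y,0]*[Y',0]\ne0$.

For the dyadic solenoid, the transfer is $2$ on $K^0(S^1)$ and $1$ on $K^1(S^1)$. Take the product of this solenoid with the shift of finite type given by $\left[\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right]$. By the K\"unneth theorem, the eigenvalues are $8,4$ on $K_0(S)$ and $4,2$ on $K_1(S)$.
\qed

\paragraph{Proof of Proposition \ref{klein}:}
Let $Y$ be the Klein bottle, the quotient of $\R^2$ by
$$\gamma_1(x,y)=(x+1,y),\qquad\gamma_2(x,y)=(-x,y+1).$$
For $k=0,1$, the map $(x,y)\mapsto(3x+k/2,3y)$ induces an expanding covering $g$ of degree $9$, with $g_*\gamma_1=\gamma_1^3$ and $g_*\gamma_2=\gamma_1^k\gamma_2^3$.

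The bundle $g_!(1)$ is the flat bundle of the permutation representation on the nine sheets. Since $\gamma_1^3$ acts trivially on the sheets, $\gamma_1$ is an even permutation. As $\gamma_1$ generates the torsion of $H_1(Y)$, the first Chern class vanishes and the bundle is trivial. Hence $g^*\cdot g_!=9$ in $KK(C(Y),C(Y))$.

It follows that $g_!$ acts as $9\oplus1$ on $K^0(Y)=\Z\oplus\Z/2$, and as $3$ on $K^1(Y)=\Z$. So $(K_*(S),\alpha_*)$ does not depend on $k$. On $K_1(Y)=H_1(Y)=(\Z/2)\gamma_1\oplus\Z\gamma_2$, it follows that $g_!$ acts by
$$\gamma_1\mapsto\gamma_1,\qquad\gamma_2\mapsto k\gamma_1+3\gamma_2 .$$
Take $K=4$, with the first two basis vectors even and the last two odd, and write $E_{ij}$ for the matrix units. With $\partial=2E_{32}$, an even chain map is determined up to homotopy by its actions on $H^{row}$ and $H^{col}$. So we may take
$$A=\mathrm{diag}(9,1,1,3)+kE_{34}.$$

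For $k=0$, the matrix $e=E_{22}+E_{33}$ defines an idempotent of $K_0(\CH)$. It is non-zero, since it acts non-trivially on $K_0(S)$. It has additive order two, since $2e=[\partial+\theta A,E_{23}]$.

For $k=1$, let $e$ be an idempotent of finite additive order. Then $eK_*(U)$ is a torsion subgroup with an $A$-invariant complement. The torsion of $K_*(U)$ is the summand $\Z/2$ of $K_1(U)=\Z/2\oplus\Z[1/3]$. It has no invariant complement, since $A(\gamma_2+c\gamma_1)\ne3(\gamma_2+c\gamma_1)$ for $c=0,1$. So $e$ acts as zero on $K_*(U)$. By Theorem \ref{kasparov} and (\ref{spectra}), applied to $U$, the element $1-e$ is invertible. Hence $e=0$, and the two rings are not isomorphic.
\qed

\section{Duality}

\paragraph{Proof of Corollary \ref{dual}:}
Put $G_i=H_i^{row}$ and $\bar G_i=G_i/\Tors$. The universal coefficient theorem for $(\Z^K,\partial)$ gives an exact sequence
$$0\to\Hom(\Tors G_{i+1},\mathbb Q/\Z)\to H^{col}_i\to\Hom(\bar G_i,\Z)\to0 .$$
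Take stationary limits under $A$. The middle term becomes $K_i(U)$, by Theorem \ref{modules}.

The finite group $\Tors G_{i+1}$ is the direct sum of a subgroup on which $A$ is nilpotent and one on which it is invertible. The latter is $\Tors K_{i+1}(S)$. This identifies the first term.

The module $N=K_i(S)/\Tors$ is annihilated by the characteristic polynomial of $A$ on $\bar G_i$. It has the free resolution
$$0\to\bar G_i\otimes\Lambda\xrightarrow{\ t-A\ }\bar G_i\otimes\Lambda\to N\to0 .$$
So the last term becomes $\Ext^1_\Lambda(N,\Lambda)$. Finally, apply $\Hom_\Lambda(N,-)$ to
$$0\to\Lambda\xrightarrow{\ p\ }\Lambda\to\Lambda/(p)\to0 .$$
Since $pN=0$, we obtain $\Ext^1_\Lambda(N,\Lambda)\cong\Hom_\Lambda(N,\Lambda/(p))$.
\qed

\section{Irreducible Smale spaces}

By Smale's decomposition theorem \cite{ruelle}, a non-wandering Smale space is a finite disjoint union of irreducible ones. The $j$th of these is a union of $n_j$ cyclically permuted clopen sets, on each of which $\varphi^{n_j}$ is mixing. Choose one such set $X_j$. Let $S_j$ be the stable algebra of $(X_j,\varphi^{n_j})$, and let $(\partial_j,A_j)$ be a matrix pair for it.

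\begin{cor}
For a non-wandering Smale space there are isomorphisms of graded rings
$$K_*(\CH)\cong\prod_j\KZ_*(S_j,S_j)\cong\prod_j\mathcal R(\partial_j,A_j)[A_j^{-1}].$$
\end{cor}

\paragraph{Proof:}
The algebra $\CH$, with its translation action, is the direct sum of the corresponding algebras of the irreducible components. By \cite[section 5]{KP}, the ring of the $j$th component is that of $(X_j,\varphi^{n_j})$. Now apply Theorems \ref{kasparov} and \ref{ring}.
\qed

\end{document}
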